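# Lifetime of scale invariance and anomalous breathing of a two-dimensional Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the breathing motion of a harmonically trapped, weakly attractive two-dimensional Fermi gas from the many-body Schrödinger equation with zero-range interactions. At any temperature and amplitude, the cloud follows the undamped SO(2,1) oscillation for any number of periods small compared with $L^2$, where $L=\ln(E_F/E_B)$. This time scale is sharp. For a degenerate gas we follow the motion beyond it and prove that the quantum anomaly raises the frequency by $2\omega E_0/[(E+E_0)L^2]$, where $\omega$ is the trap frequency, $E$ the total energy and $E_0$ the energy of the Fermi sea. The damping is negligible compared with this shift. No hydrodynamic or kinetic assumption is made, and the atom number may grow as $\exp(\mathrm{const}\times L^{1/5})$.

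---

Symmetry can determine the motion of a many-body system that is otherwise intractable. A scale-invariant gas in an isotropic harmonic trap is an example. Its SO(2,1) symmetry makes the mean square radius oscillate forever at twice the trap frequency $\omega$, whatever the state [1,2].

In two dimensions a contact interaction has this symmetry only classically. Renormalization introduces the dimer binding energy $E_B=\hbar^2/ma_{2D}^2$, and the resulting quantum anomaly couples the breathing motion to Tan's contact [3,4]. Vogt *et al.* [5] nevertheless measured a frequency $(2.00\pm0.03)\,\omega$ in a Fermi gas, with no damping above the technical background. They concluded that the mode is insensitive to coupling, temperature and amplitude. Small shifts have since been resolved [6].

The existing theory relies on linear response or on a closure assumption. Hydrodynamics and sum rules give the small-amplitude shift [4,7], which is $\omega/[4\ln^2(k_Fa_{2D})]$ at weak attraction and zero temperature [4]. Kinetic theory gives the damping at high temperature [8]. The closest work on large amplitudes is Ref. [3], where hydrodynamic equations for bosons were solved numerically. Perturbation theory in the conformal towers [9] provides no error estimate for a large cloud. We know of no controlled result over the many periods that the anomaly needs to act. For $N$ atoms this time exceeds the collision time by a factor of up to $\sqrt N$.

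Here we obtain such a result from the microscopic dynamics. We consider $N\ge2$ atoms in two spin states with arbitrary populations and set $\hbar=m=\omega=1$. The one-body Hamiltonian $h=p^2/2+U$, with $U=r^2/2$, has shells of energy and degeneracy $\nu=1,2,\dots$. We write $H_0=\sum_ih_i$, $Q=\sum_iU_i$, and $H$ for the interacting Hamiltonian. The ideal balanced gas has $E_F=\sqrt N$ and Thomas–Fermi energy $E_0=\frac23N^{3/2}$. The coupling is measured by $L=\ln(E_F/E_B)=2\ln(k_Fa_{2D})-\ln2$.

For a pure or mixed state, let $E=\langle H\rangle$ and $q(t)=\langle Q\rangle$. We define the complex breathing amplitude $Z$ by

$$Z=\left(q-\tfrac12E-\tfrac i2\dot q\right)e^{-2it},\qquad q=\tfrac12E+\mathrm{Re}\,(Ze^{2it}).\tag{1}$$

Exact SO(2,1) symmetry would make $Z$ constant. We set

$$\mathcal E=\langle H^2\rangle^{1/2}+N^{3/2},\qquad \ell=\ln\mathcal E,\qquad \varepsilon=(\ell^5/L)^{1/2}+N^{-1/3},\tag{2}$$

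and assume weak coupling, $L\ge C_0\ell^5$ with a sufficiently large constant $C_0$. We prove two statements, valid for all $t\ge0$.

**(I)** *For every such state, with a universal constant $C$,*

$$|Z(t)-Z(0)|\le C\,\mathcal E\,\frac{1+t}{L^2}.\tag{3}$$

**(II)** *Let $\mathcal E\le\kappa E_0$ and $w=\big|E^2-4|Z(0)|^2-E_0^2\big|/E_0^2$. With $C$ and $C_0$ depending only on $\kappa$,*

$$\big|Z(t)-Z(0)e^{i\Delta t}\big|\le CE_0\Big[(w+\varepsilon)\big(e^{Ct/L^2}-1\big)+L^{-2}\Big],\qquad \Delta=\frac{2E_0}{(E+E_0)L^2}.\tag{4}$$

The combination $E^2-4|Z|^2$ is the SO(2,1) Casimir invariant. Its square root is the energy left when the breathing motion is removed, so $w$ measures the distance from a breathing Fermi sea. In a degenerate balanced gas the thermal contribution to $w$ is of order $(T/T_F)^2$.

When $w+\varepsilon\ll1$, the phase of $Z$ advances by an angle of order one during a time $L^2$, while its modulus changes only by $O(w+\varepsilon)E_0$. The time scale in (I) therefore cannot be improved. Below, $\lesssim$ and $O(\cdot)$ hide constants that depend at most on $\kappa$.

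We use the standard construction of the zero-range model [10]. Let $b(x)=\psi_\downarrow(x)\psi_\uparrow(x)$. Norms of $x$-dependent vectors include an integral over $x$, and mixed states are represented by a purification $\Psi$. The Hamiltonian is the limit of $H_0-g_0b^\dagger b$ as a cutoff on the relative momentum is removed. With $G_\lambda=(H_0+\lambda)^{-1}$, the quantities

$$\xi=\lim g_0b\Psi,\qquad \Phi_\lambda=\lim\,(1/g_0-bG_\lambda b^\dagger)$$

remain finite. The binding energy enters $\Phi_\lambda$ only through the additive term $-(\ln E_B)/4\pi$. For $\lambda>0$, a state of finite energy satisfies

$$\Psi=\varphi+G_\lambda b^\dagger\xi,\qquad\langle H+\lambda\rangle=\|(H_0+\lambda)^{1/2}\varphi\|^2+\langle\xi,\Phi_\lambda\xi\rangle.\tag{5}$$

If $\|H\Psi\|$ is finite, then also

$$(H_0+\lambda)\varphi=(H+\lambda)\Psi,\qquad\Phi_\lambda\xi=b\varphi.\tag{6}$$

For a Hermitian, number-conserving polynomial $A$ in finitely many oscillator modes,

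$$\frac{d\langle A\rangle}{dt}=\langle i[H_0,A]\rangle+2\,\mathrm{Im}\,\langle\xi,[b,A]\Psi\rangle.\tag{7}$$

This is the Heisenberg equation at finite cutoff. It survives the limit because $[b,A]$ is bounded at fixed $N$. In terms of the contact $c=\|\xi\|^2/4\pi$, the anomalous commutator of Ref. [4] gives

$$\ddot q+4q=2E+2c,\qquad\text{that is,}\qquad\dot Z=-ic\,e^{-2it}.\tag{8}$$

We also use Goto's stability theorem [11], $K\equiv H-Q\ge-\sqrt{N_\uparrow N_\downarrow}\,E_B$. Applying it with binding energy $2\lambda/N$ and $\varphi=0$ in Eq. (5) yields

$$4\pi\Phi_\lambda\ge\ln(2\lambda/NE_B).\tag{9}$$

Stability also gives $\|Q\Psi\|\lesssim\mathcal E$. Indeed, the identity $\mathrm{Re}\langle Q\Psi,K\Psi\rangle=\langle Q^{1/2}KQ^{1/2}\rangle-\frac14$ implies $\|Q\Psi\|^2\le(\mathcal E+NE_B)\|Q\Psi\|+\frac14$.

First, we express the contact through an interaction with a cutoff. The density of one filled shell is bounded uniformly in $\nu$ and $x$ [12]. By the Pauli principle, a field $\psi_\sigma(x)$ restricted to $k$ shells therefore has operator norm $\lesssim\sqrt k$. Set $\Lambda=\mathcal E^2$, $\Lambda_*=N\Lambda$ and

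$$\mathcal T=\sum_i\min(h_i,\Lambda),\qquad R=\frac{H_0}{1+H_0/\Lambda_*},\qquad S=H_0(1+H_0/\Lambda_*),$$

so that $\mathcal T\le2R$. Let $b_<$ be $b$ with both fields restricted to $\nu\le\Lambda$.

Group the shells as $2^k\le\nu<2^{k+1}$, with occupation numbers $N_k$. In each term of $b$, let the higher field act first and bound the lower one by its norm. This gives $\|b\Psi\|\lesssim\sum_k\langle2^kN_k\rangle^{1/2}$, with the sum restricted accordingly for $b_<$ and $b-b_<$. The Cauchy–Schwarz inequality then gives

$$b_<^\dagger b_<\lesssim\ell\,\mathcal T,\qquad(b-b_<)^\dagger(b-b_<)\lesssim H_0^2/\Lambda,\qquad b^\dagger b\lesssim\ell S.\tag{10}$$

The third bound follows from the first two with $\Lambda_*$ in place of $\Lambda$.

Take $\lambda=\mathcal E$ in Eq. (5) and write $\chi=\Psi-\varphi$. By Eq. (6), $\|(H_0+\mathcal E)\varphi\|\le2\mathcal E$, so $\|b\varphi\|^2\lesssim\ell\mathcal E$. Put $g=4\pi/L$ and $\Phi_*=\Phi_{\Lambda_*}$. Equation (9) implies $g\Phi_*\ge1$. Since $0\le G_{\mathcal E}-G_{\Lambda_*}\le1/S$, Eqs. (6) and (10) give

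$$\Phi_*\xi=b\varphi+O(\ell\|\xi\|),\qquad\text{hence}\qquad\|\xi\|^2\lesssim\ell\mathcal E/L^2.$$

To invert $\Phi_*$ accurately, we bound it from above on $\eta=b\,\mathbb 1(H_0\le\Lambda)\varphi$, which differs from $b\varphi$ by $O(\sqrt\ell)$. Without exchange terms, the two-body solution [13] gives $4\pi\Phi_*=\psi_0(z/2)+\ln(2/E_B)$, with $\psi_0$ the digamma function. Here $z$ is $\Lambda_*+1$ plus the energy of the pair's center of mass and of the other atoms. On $\eta$ we have $z\le3\Lambda_*$.

To include exchange, keep in $\langle b^\dagger\eta,G_{\Lambda_*}b^\dagger\eta\rangle$ only the part in which both created atoms lie above $\Lambda$. This can only raise $\Phi_*$. The retained part has no exchange terms, because no other atom lies above $\Lambda$. By the bound on the shell density, it differs from the full two-body expression by $O(\Lambda/\Lambda_*)\|\eta\|^2$. Thus

$$\langle\eta,(g\Phi_*-1)\eta\rangle\lesssim(\ell/L)\|\eta\|^2.$$

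Since $(1-1/z)^2\le z-1$ for $z\ge1$, it follows that $\|\Phi_*^{-1}\eta-g\eta\|\lesssim g\sqrt{\ell/L}\,\|\eta\|$. Using also $(R+\mathcal E)G_{\mathcal E}^2\le3/S$, we arrive at

$$\|(H_0+\mathcal E)\varphi\|\lesssim\mathcal E,\qquad\|(R+\mathcal E)^{1/2}\chi\|\lesssim\frac\ell L\sqrt{\mathcal E},\qquad\|\xi/g-b\varphi\|\lesssim\varepsilon\sqrt{\mathcal E/\ell}.\tag{11}$$

These estimates carry over to a frame that breathes with the cloud. Let $\beta(t)$ solve $\ddot\beta+\beta=\beta^{-3}$, with $\beta,\beta^{-1},|\dot\beta|\lesssim1$. Define $\tilde\Psi$ by $\Psi=\beta^{-N}e^{i\dot\beta Q/\beta}\tilde\Psi(\{\mathbf r_i/\beta\})$. In the time $d\tau=dt/\beta^2$, this state evolves with the Hamiltonian $\tilde H$ whose binding energy is $\beta^2E_B$ [1,2]. Equation (7) therefore holds for $\tilde\Psi$ in the time $\tau$. From now on, unmarked averages refer to $\tilde\Psi$, and

$$\tilde c\,d\tau=c\,dt,\qquad\langle Q\rangle=\frac q{\beta^2},\qquad\langle\tilde H\rangle=\beta^2(E-q)-\beta\dot\beta\dot q+(\dot\beta^2+\beta^{-2})q.\tag{12}$$

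We transform $\varphi$, $\chi$ and $\xi$ in the same way and keep their names. The vectors $\xi$ and $b\varphi$ transform alike. The operator $H_0$ becomes a combination of the three free SO(2,1) generators with bounded coefficients, and each generator is bounded by $H_0$, both as an operator and as a form. Since $R$ is an operator monotone function of $H_0$, Eq. (11) remains true. Together with Eq. (10), it gives $\langle\mathcal T\rangle\lesssim\mathcal E$ and

$$\tilde c=\frac{4\pi}{L^2}\big[\langle V\rangle+O(\varepsilon\mathcal E)\big],\qquad V=b_<^\dagger b_<.\tag{13}$$

We measure the distance from the Fermi sea by

$$W=|\langle\tilde H\rangle-E_0|+|\langle Q\rangle-E_0/2|.$$

This is $O(\mathcal E)$, because $q$ and $\ddot q$, and hence $\dot q$, are $O(\mathcal E)$ at all times. Now write Eq. (5) for $\tilde H$ with $\lambda=\mathcal E$. Its last term is positive by Eq. (9), and the singular part of the state obeys the same bound as $\chi$. The triangle inequality for $\|(\mathcal T+\mathcal E)^{1/2}\tilde\Psi\|$ then gives

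$$\langle\mathcal T\rangle\le\langle\tilde H\rangle+O(\varepsilon\mathcal E).\tag{14}$$

Having reduced the contact to $V$, we expand $V$ around the Fermi sea. Let $M$ be the largest integer with $M(M+1)\le N$, and put $\mu=M+\frac12=\sqrt N+O(1)$. Let $n(x)$ be the density of one spin state with all shells below $\mu$ filled. Writing the cutoff density operators as $n+\delta\rho_\sigma$, we have

$$V=\int n^2+\int n(\delta\rho_\uparrow+\delta\rho_\downarrow)+\int\delta\rho_\uparrow\delta\rho_\downarrow\equiv V_0+V_1+V_2.$$

Brack and van Zyl [14] found the exact identity $\pi\int n^2=\int Un=\frac12\sum_{\nu\le M}\nu^2$. It gives $4\pi V_0=E_0+O(N)$. With $n_{TF}=(\mu-U)_+/2\pi$ and $F=(U-\mu)_+$, completing the square also gives

$$\pi\int(n-n_{TF})^2+\int Fn=\frac\mu{24}.\tag{15}$$

The term $V_1$ is linear in the density fluctuation, so one might expect it to be of order $\sqrt{W\mathcal E}$. It is in fact of order $W$, and this is what allows us to pass the time $L^2$. The reason is that $n_{TF}$ is a parabola, so $V_1$ mainly measures the breathing coordinate, which the moving frame holds fixed.

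To prove this, let $\hat\varphi=\varphi/\|\varphi\|$, with density $\rho$ and one-body density matrix $\gamma$. Equations (11) and (14), together with $\|Q\tilde\Psi\|\lesssim\mathcal E$ and $H_0\le\mathcal T+H_0^2/\Lambda$, give

$$\langle H_0\rangle_{\hat\varphi}\le E_0+O(W+\varepsilon\mathcal E),\qquad\langle Q\rangle_{\hat\varphi}=E_0/2+O(W+\varepsilon\mathcal E).$$

The operator $V_1$ has norm $O(\mu N)$, and the part of $\hat\varphi$ with $H_0>\Lambda$ has norm $O(1/\mathcal E)$. We may thus evaluate $V_1$ in $\hat\varphi$ and remove its cutoff at a cost $O(\varepsilon\mathcal E)$. By Eq. (15) and the Lieb–Thirring inequality $\int\rho^2\lesssim\langle H_0\rangle_{\hat\varphi}$ [15], replacing $\int n\rho$ by $\int n_{TF}\rho$ costs $O(\sqrt{\mu\mathcal E})$. Since $2\pi n_{TF}=\mu-U+F$ and $\mu N=\frac32E_0+O(N)$, the leading terms cancel:

$$2\pi\langle V_1\rangle=\int F\rho+O(W+\varepsilon\mathcal E).$$

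The remaining integral involves only atoms outside the cloud. Put $u=U-\mu$, $\delta=\mu^{1/3}$ and $F_\delta=\frac12(u+\sqrt{u^2+\delta^2})\ge F$. Then $F_\delta u=F_\delta^2-\delta^2/4$ and $\nabla^2F_\delta\le3+\mu/\delta$. Integration by parts gives

$$\tfrac12\{F_\delta,h-\mu\}\ge F_\delta^2-C\mu^{2/3},\qquad\text{so}\qquad F_\delta^2\le(h-\mu)^2+2C\mu^{2/3}.$$

The square root is operator monotone, so $F\le|h-\mu|+O(\mu^{1/3})$. Let $\Pi$ project on the shells below $\mu$. Using $F\le2\Pi F\Pi+2\Pi^\perp F\Pi^\perp$, $0\le\gamma\le1$ and Eq. (15), we obtain

$$0\le\int F\rho\le2\,\mathrm{Tr}\,(h-\mu)_+\gamma+O(\mu^{1/3}N).$$

The trace is at most $\langle H_0\rangle_{\hat\varphi}-E_0+O(N)$. Hence

$$\langle V_1\rangle=O(W+\varepsilon\mathcal E).\tag{16}$$

We now turn to $V_2$, which contains the collisions. Divide the shells $\nu\le\Lambda$ into blocks $e_j\le|\nu-\mu|<2e_j$, with $e_j=2^{j-1}$ and $j\ge0$. We call $\psi$ above $\mu$ and $\psi^\dagger$ below $\mu$ annihilators, and their adjoints creators. Each such field $a(x)$, restricted to block $j$, has operator norm $\lesssim\sqrt{e_j}$. If $\mathcal N_j$ counts the particles and holes in block $j$, Eq. (14) gives

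$$\sum_je_j\langle\mathcal N_j\rangle\le\langle\mathcal T\rangle-E_0+O(N)\lesssim W+\varepsilon\mathcal E.\tag{17}$$

The operator $V_2$ is a sum of $O(\ell^4)$ normal-ordered monomials $Y$, each an integral over $x$ of four block fields. Let $j$ be the largest block index in $Y$. We call $Y$ resonant if it contains both a creator and an annihilator with index at least $j-3$.

In a resonant monomial, move the highest creator, of index $j_1$, to the left and the highest annihilator, of index $j_2$, to the right. Bound the other two fields by their norms. The sums over their indices are geometric and give $O(e_j)\langle\mathcal N_{j_1}\rangle^{1/2}\langle\mathcal N_{j_2}\rangle^{1/2}$. Since $|j_1-j_2|\le3$, Eq. (17) bounds the entire resonant part by $O(W+\varepsilon\mathcal E)$.

A nonresonant monomial changes $H_0$ by at least $e_j-3e_j/8>e_j/2$ in magnitude. We can therefore write it as a time derivative, in the manner of Schrieffer and Wolff [16]. Choose a real integrable function $f$ with $\int f(s)e^{i\Omega s}ds=1/i\Omega$ for $|\Omega|\ge\frac12$, and set

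$$A=\sum_{Y\ \mathrm{nonresonant}}\int ds\,f(e_js)\,Y(s),\qquad Y(s)=e^{iH_0s}Ye^{-iH_0s}.$$

Then $A$ is Hermitian, and $i[H_0,A]$ is the nonresonant part of $V_2$. We claim that, uniformly in $s$,

$$|\langle Y(s)\rangle|\lesssim e_jN,\qquad\|[b,Y(s)]\tilde\Psi\|\lesssim e_j\sqrt{\mathcal E}.\tag{18}$$

Free evolution leaves the bounds on block fields unchanged, so we suppress $s$. Call block $k$ low if $e_k\le\mu$, and high otherwise. All hole blocks are low. A low field of either type obeys $\int dx\,\|a(x)\|^2\lesssim\mu^2$, and a high annihilator obeys $\|a\tilde\Psi\|^2\lesssim\min(N,\mathcal E/e_k)$.

The monomial has at most two high creators, which we put on the left. It has at most two high annihilators, which we put on the right in ascending order. Applying the outer factors to the state and bounding the inner ones by their norms proves the first claim.

For the second, write $[b,Y]=\psi_\downarrow X_\uparrow+X_\downarrow\psi_\uparrow$, where

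$$X_\sigma(x)=[\psi_\sigma(x),Y]=\pm\int dy\,P_\sigma(x,y)\,\mathcal O_\sigma(y).$$

Here $\mathcal O_\sigma$ consists of the three fields left after deleting the one that came from $\psi_\sigma^\dagger$. The kernel $P_\sigma$ is a block projector times a free propagator. It has operator norm at most one, its entries are $O(e_j)$, and its rows and columns have squared $L^2$ norm $O(e_j)$. By Schur's test, a pointwise product of $m$ such kernels has operator norm $\lesssim e_j^{m-1}$.

The last two factors of $\mathcal O_\sigma$ include no high creator. Acting on $\tilde\Psi$, they give a vector of squared norm $\lesssim\mathcal E$, or $\lesssim e_j\mu^2$ if $e_j\le\mu$. Since $\mu^3\lesssim\mathcal E$, this proves the first of the bounds

$$\|X_\sigma\tilde\Psi\|^2\lesssim\frac{e_j^2\,\mathcal E}{\mu+e_j},\qquad\sup_x\|X_\sigma(x)\|^2\lesssim e_j^3.\tag{19}$$

For the operator norm we use $X^\dagger X\le\{X^\dagger,X\}$, a device also employed in Ref. [17]. The uncontracted terms cancel in the anticommutator. A term with $m\ge1$ contractions is a product of $m$ projector kernels joining $3-m$ fields at $y$ to $3-m$ fields at $y'$. Its norm is $\lesssim e_j^{m-1}e_j^{3-m}\int dy\,|P_\sigma(x,y)|^2\lesssim e_j^3$.

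Now split the remaining field $\psi$ in $[b,Y]$ at the energy $\mu+2e_j$. The upper part anticommutes with $X_\sigma$, and on $\tilde\Psi$ it gives a vector of squared norm $\lesssim\mathcal E/(\mu+e_j)$. We let it act first and use the second bound in Eq. (19). The lower part has squared operator norm $\lesssim\mu+e_j$. We move it to the left and use the first bound.

This move leaves one extra term, $\pm\int dy\,P_\uparrow(x,y)P_\downarrow(x,y)\mathcal O'(y)$, where $\mathcal O'$ has two fields and no high creator. Its norm on $\tilde\Psi$ is also $\lesssim e_j\sqrt{\mathcal E}$, which completes the proof of Eq. (18).

Summing over monomials gives $|\langle A\rangle|\lesssim\ell^4N\lesssim\varepsilon\mathcal E$. The last term of Eq. (7) is $O(\ell^{9/2}\mathcal E/L)=O(\varepsilon\mathcal E)$. With Eqs. (13) and (16), we obtain our central estimate:

$$\tilde c=\frac1{L^2}\left[E_0+4\pi\frac{d\langle A\rangle}{d\tau}+O(W+\varepsilon\mathcal E)\right],\qquad|\langle A\rangle|\lesssim\varepsilon\mathcal E.\tag{20}$$

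Statement (I) follows by choosing $\beta=1$. The integral of $c$ over any period is then $O(\mathcal E/L^2)$, and $|\dot Z|=c$ by Eq. (8).

For statement (II) we readjust the frame after each period. Let $Z_k=Z(k\pi)$, $J_k^2=E^2-4|Z_k|^2$ and $w_k=|J_k^2/E_0^2-1|$. Suppose first that $w_k\le\frac12$. Stability then forces $E>0$, and for $k\pi\le t\le(k+1)\pi$ we choose

$$\beta^2=\frac{E+2\,\mathrm{Re}(Z_ke^{2it})}{J_k}.$$

This solves the equation for $\beta$, with bounds depending only on $\kappa$. If $Z$ stayed equal to $Z_k$, Eq. (12) would give exactly $\langle\tilde H\rangle=2\langle Q\rangle=J_k$. By (I), the actual values differ from these by $O(E_0/L^2)$. Thus $W\lesssim(w_k+\varepsilon)E_0$ throughout the period.

We insert Eq. (20) into $Z_{k+1}-Z_k=-i\int e^{-2it}\,\tilde c\,d\tau$ and integrate the term containing $A$ by parts. The main term is the elementary integral

$$\int_0^\pi\frac{e^{-2it}}{\beta^2}\,dt=-\frac{2\pi Z_k}{E+J_k}.$$

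Since $J_k=E_0[1+O(w_k)]$, we find

$$|Z_{k+1}-e^{i\pi\Delta}Z_k|\lesssim(w_k+\varepsilon)E_0/L^2.\tag{21}$$

If $w_k>\frac12$, the same inequality follows directly from (I).

Let $d_k=|Z_k-Z_0e^{i\pi k\Delta}|/E_0$. Then $w_k\le w+Cd_k$, so Eq. (21) gives $d_{k+1}\le d_k+C(w+\varepsilon+d_k)/L^2$. Iterating from $d_0=0$ yields $d_k\le(w+\varepsilon)(e^{Ck/L^2}-1)$. Statement (I) covers the times between periods, and this proves (II). Closing a Gronwall estimate on the excitations of a moving Fermi sea is familiar from derivations of mean-field dynamics [18]. Here Eq. (20) reduces the growth rate to $L^{-2}$.

As an application, consider the excitation used in Ref. [5], a sudden change of the trap frequency from $\omega'$ to $\omega$, with any fixed ratio. Let the initial state be stationary, with energy $E'=(1+w')\omega'E_0$ and root-mean-square energy $O(E_0)$. The virial relation (8) for the initial trap gives $\omega'^2q=(E'+c)/2$ and $\langle K\rangle=(E'-c)/2$. Therefore

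$$E^2-4|Z(0)|^2=4q\langle K\rangle=(E'^2-c^2)/\omega'^2,$$

and $w=O(|w'|+\varepsilon)$ for bounded $w'$. For the balanced ground state, Eq. (14) and the free Fermi sea as a trial state give $w'=O(\varepsilon)$. To the same accuracy, $E=\frac12(\omega'+1/\omega')E_0$. Restoring units, the breathing frequency is

$$\omega_B=2\omega+\frac{\omega}{\ln^2(E_F/E_B)}\,\frac{4\omega\omega'}{(\omega+\omega')^2},\tag{22}$$

with a relative error $O(|w'|+\varepsilon)$ in the shift. As $\omega'\to\omega$, this expression reduces to the hydrodynamic prediction of Ref. [4]. Tightening or relaxing the trap by a factor of three lowers the shift by one quarter. The amplitude independence suggested by Ref. [5] thus fails at order $L^{-2}$.

In conclusion, we have proved that the breathing mode of a weakly attractive two-dimensional Fermi gas is protected by SO(2,1) symmetry for times $\omega t\ll L^2$, at any temperature and amplitude allowed by $L\ge C_0\ell^5$. In a degenerate gas the symmetry fails on exactly this time scale. It fails through an amplitude-dependent frequency shift, which we have obtained in closed form, while the oscillation remains undamped to leading order. The allowed atom numbers include $N\gg L^4$, where collisions at fixed $T/T_F$ are much faster than the oscillation.

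The results are asymptotic, and we have not evaluated the constants. They do not cover $\ln(k_Fa_{2D})\sim1$, the limit $N\to\infty$ at fixed coupling, or corrections from the transverse confinement. At temperatures comparable with $T_F$, we bound the anomaly but do not determine its coefficient.
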